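\documentclass[reqno,11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsmath,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\mathrm d}
\newcommand{\slab}{\mathcal S}
\newcommand{\ev}{\mathrm e}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\ph}{\,\cdot\,}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spn}{span}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title[A short construction of vortex spikes]{A short construction of stationary water waves with exponentially localized vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
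Ehrnstr\"om, Walsh, and Zeng proved that water of finite depth supports stationary capillary-gravity waves of finite energy whose vorticity is concentrated in a spike. We give a short, self-contained proof of their theorem, under the same hypotheses and with somewhat stronger estimates.

The existing constructions reduce the problem to an exponentially degenerate equation for the height of the spike, which must then be expanded. We instead solve the balance of vertical momentum together with the elliptic equation, in coordinates that move with the spike. In suitable units this system is uniformly non-degenerate, by a single compactness argument, and the contraction mapping principle applies. No conformal mapping, small eigenvalue, or reduced equation is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns time-independent motions of a planar layer of ideal fluid with unit density. The fluid fills the region
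\[
\Omega=\{x\in\R^2:-1<x_2<1+\eta(x_1)\}
\]
between a flat bed and an unknown surface. Its velocity $\mathbf v$ is tangent to $\p\Omega$ and, with the pressure $P$, obeys
\[
(\mathbf v\cdot\nabla)\mathbf v+\nabla P+ge_2=0,\qquad \nabla\cdot\mathbf v=0\qquad\text{in }\Omega .
\]
On the surface, $P$ equals $\alpha^2$ times the curvature. The constants $g,\alpha>0$, which measure gravity and surface tension, are fixed throughout. We look for waves whose energy
\[
E=\frac12\int_\Omega|\mathbf v|^2\,\diff x+\int_\R\Big(\frac g2\eta^2+\alpha^2\big(\sqrt{1+\eta'^2}-1\big)\Big)\diff x_1
\]
is finite.

Ehrnstr\"om, Walsh, and Zeng \cite{EWZ} discovered a family of such waves, called \emph{vortex spikes}, in which the vorticity decays exponentially away from a small core. Our purpose is to give a simpler proof of their theorem.

\subsection{Main theorem}
Write $\mathbf v=(-\p_2\Psi,\p_1\Psi)$, so that the vorticity is $\Delta\Psi$. Given a function $\gamma$ and a length $\delta>0$, one obtains a wave from any solution of
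\be\label{problem}
\left\{\begin{aligned}
\Delta\Psi&=\delta^{-2}\gamma(\Psi)&&\text{in }\Omega,\\
\Psi&=0&&\text{on }\p\Omega,\\
\tfrac12|\nabla\Psi|^2+g\eta-\alpha^2(1+\eta'^2)^{-\frac32}\eta''&=0&&\text{on }x_2=1+\eta(x_1).
\end{aligned}\right.
\ee
The hypotheses are those of \cite{EWZ}, where the integer $k$ is called $k_0$.
\begin{enumerate}[label=\rm(\Alph*)]
\item\label{A} For some $k\ge2$ we have $\gamma\in C^k(\R)$, with $\gamma(0)=0$ and $\gamma'(0)=1$. There is a radial function $U\in C^{k+2}(\R^2)$, $U\not\equiv0$, such that $\Delta U=\gamma(U)$ and $U,\nabla U\to0$ at infinity.
\item\label{B} The solutions $w\in H^2(\R^2)$ of $-\Delta w+\gamma'(U)w=0$ are exactly the elements of $\spn\{\p_1U,\p_2U\}$.
\end{enumerate}

\begin{theorem}\label{main}
Assume \ref{A} and \ref{B}. There are $\delta_0,C>0$ such that, for $0<\delta<\delta_0$, problem \eqref{problem} has a finite energy solution
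\[
(\Psi,\eta)\in\big(H^k(\Omega)\cap H^1_0(\Omega)\big)\times H^k(\R)
\]
that is even in $x_1$ and satisfies
\be\label{Psi est}
\|\Psi-\Psi_0\|_{H^k(\Omega)}\le C\delta^{-1-k}e^{-\frac2\delta},
\ee
\be\label{eta est}
\|\eta\|_{H^k(\R)}\le C\delta^{1-k}e^{-\frac2\delta},\qquad
\|\eta-\eta_0\|_{H^k(\R)}\le C\delta^{\frac12-k}e^{-\frac3\delta}.
\ee
Here
\[
\Psi_0(x)=U\Big(\frac{x_1}\delta,\frac{x_2}\delta\Big)-U\Big(\frac{x_1}\delta,\frac{2-x_2}\delta\Big)-U\Big(\frac{x_1}\delta,\frac{-2-x_2}\delta\Big)
\]
and
\[
\eta_0=-\frac2{\delta^{2}}(g-\alpha^2\p_1^2)^{-1}\Big(\p_2U\big(\tfrac\ph\delta,\tfrac1\delta\big)^2\Big)
=-\frac1{\alpha\sqrt g\,\delta^2}\,e^{-\frac{\sqrt g}\alpha|\ph|}*\Big(\p_2U\big(\tfrac\ph\delta,\tfrac1\delta\big)^2\Big).
\]
\end{theorem}

This contains \cite[Theorem 1.1]{EWZ}. That statement allows the spike in $\Psi_0$ to be shifted vertically by some $\tau$ with $|\tau|\le C\delta^{-7/2}e^{-2/\delta}$, and we show that $\tau=0$ will do. It also has the factors $\delta^{1-2k}$ and $\delta^{3/4-2k}$ in place of our $\delta^{-1-k}$ and $\delta^{1/2-k}$, which are no larger since $k\ge2$. The actual displacement of the core in our construction is $O(\delta^{-1}e^{-2/\delta})$; see \eqref{sizes}.

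\subsection{History and relation to our construction}
Capillary-gravity waves carrying a point vortex or a vortex patch were constructed by Shatah, Walsh, and Zeng \cite{SWZ}; the survey \cite{survey} describes the wider theory. Vortex spikes are modeled instead on the spike solutions of singularly perturbed Dirichlet problems, studied by Ni and Wei \cite{NW} and Li and Nirenberg \cite{LN} among others.

The proof in \cite{EWZ} maps the fluid conformally onto a strip and corrects the boundary values of $U$ with a nonlocal operator. It then constructs an exponentially small eigenvalue of the linearization and its eigenfunction, performs a Lyapunov--Schmidt reduction on a vector bundle over the height $\tau$, and expands the reduced function to find a change of sign.\footnote{In the last step of the arXiv version of \cite{EWZ}, the leading part $\tilde b_2$ of the reduced function is bounded below by a multiple of $\tau^{1/2}e^{-2/\delta}$. However, $\tilde b_2$ is odd and differentiable, and has size $\delta^{-1/2}\tau e^{-2/\delta}$ for $0<\tau\le\delta$. With this value, the error bound used there appears to give only $|\tau|\le C\delta^{-5/4}e^{-1/\delta}$. Theorem~\ref{main} confirms the result as it is stated in \cite{EWZ}.}
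Two recent papers extend the result, and both retain the conformal mapping and the reduction. Fan, Wang, and Zheng \cite{FWZ} stack any number of spikes of alternating sign, under further hypotheses on $\gamma$. Xu, Zhang, and Zhang \cite{XZZ} take $\gamma$ analytic, show that the zero of the reduced function is simple by estimating its derivative, and continue the waves globally.

From \cite{EWZ} we take the approximation of $\Psi$ by $U$ and its two mirror images, the momentum identity \eqref{balance}, and the treatment of the Bernoulli condition by inverting $g-\alpha^2\p_1^2$. Correcting the boundary values directly by reflections, and rescaling the surface along with the stream function, also occur in \cite{XZZ}. Several other devices are classical. Adding a term that a conservation law later forces to vanish is familiar from the continuation of periodic orbits \cite{MFGDV}. Our change of variables is of Hanzawa type \cite{Hanzawa}, and we linearize it using Alinhac's good unknown \cite{Alinhac}. Uniform invertibility is proved by compactness, as is usual for spikes since Floer and Weinstein \cite{FW}. For implicit function theorems with uniform constants in singular perturbation problems, see \cite{NR}.

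Our contribution is the formulation \eqref{def F} and the observation that its linearization, including the equation for the height, is given by one symmetric bilinear form. The usual compactness argument then inverts the whole linearization. No result of \cite{EWZ,FWZ,XZZ} is used. Apart from standard facts about Sobolev spaces and the Laplacian, we quote only a textbook theorem on linear ODEs.

\subsection{Heuristic discussion}
Multiplying the first equation of \eqref{problem} by $\p_2\Psi$ and integrating gives
\be\label{balance}
\int_{\p\Omega}|\nabla\Psi|^2N_2\,\diff S=0,
\ee
where $N$ is the outward unit normal. Thus the bed and the surface push equally hard on the spike. Dilate the picture so that the core has unit size, and let $\eps$ be the size of $U$ near the walls. Raising the core by $s$ changes the net force by only about $\eps^2s$, which is why the problem looks degenerate.

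In coordinates that move with the core, however, the stream function changes by only about $\eps s$. We therefore measure corrections of the stream function in units of $\eps$, forces in units of $\eps^2$, and displacements in units of $1$. In these units the Dirichlet problem below a \emph{prescribed} surface is a regular perturbation problem, and $s$ is a Lipschitz function of that surface, uniformly in $\delta$. For a flat surface $s=0$ by symmetry. Hence the displacement of the core is controlled by that of the surface, and the force never has to be computed.

\subsection{Plan}
Section~\ref{sec:reform} sets up the equations, and Section~\ref{sec:est} estimates the approximate solution and the nonlinear terms. The linearization is inverted in Section~\ref{sec:linear}. In Section~\ref{sec:proof} we solve the problem below a prescribed surface and then impose the Bernoulli condition.

\subsection*{Notation} We set
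\[
L=\delta^{-1},\qquad \eps=L^{-\frac14}e^{-L},\qquad \sigma=L^{\frac12}e^{-L},\qquad \slab=\R\times(-L,L),
\]
and always take $L$ large. All constants, including the radii $r_0,r_1,\dots$ and those implied by $\lesssim$, $\gtrsim$, $\eqsim$, are independent of $L$, and ``uniformly'' refers to $L$. The Sobolev and trace inequalities on $\slab$ hold uniformly. A subscript $\ev$ indicates evenness in $x_1$. Finally, $(\ph,\ph)$ is the $L^2$ inner product and $\jb t=(1+|t|^2)^{1/2}$.

\section{Reformulation}\label{sec:reform}

\subsection{Rescaling and parametrization}
Let $u=\Psi(\delta\ph)$ and $h=L\eta(\delta\ph)$. The fluid domain becomes $D_h=\{-L<x_2<L+h(x_1)\}$, and \eqref{problem} becomes
\begin{gather}
\Delta u=\gamma(u)\quad\text{in }D_h,\qquad u=0\quad\text{on }\p D_h,\label{dirichlet}\\
\tfrac12L^3|\nabla u|^2+gh-\alpha^2L^2\jb{h'}^{-3}h''=0\quad\text{on }x_2=L+h(x_1).\label{bernoulli}
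\end{gather}
Fix $\chi\in C^\infty(\R)$ with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[-\frac12,\infty)$, and put $\theta(x_2)=\chi(|x_2|-L)$. For $s\in\R$ and $h\in H^k_\ev(\R)$, define
\[
\Phi=\id+\rho e_2,\qquad \rho(x)=s\,(1-\theta(x_2))+h(x_1)\chi(x_2-L).
\]
This map fixes the bed, sends the top of $\slab$ to the surface, and translates the region $|x_2|\le L-1$ rigidly by $se_2$. If $\varphi=u\circ\Phi$, then $(\nabla u)\circ\Phi=\nabla_\rho\varphi$ and $(\Delta u)\circ\Phi=\Delta_\rho\varphi$, where
\[
\nabla_\rho=\nabla-\frac{\nabla\rho}{1+\p_2\rho}\,\p_2,\qquad \Delta_\rho=\nabla_\rho\cdot\nabla_\rho .
\]

\begin{lemma}\label{lem:coords}
There is $r_0\in(0,1)$ such that the following hold for $|s|+\|h\|_{H^k}<r_0$.
\begin{enumerate}[label=\rm(\alph*)]
\item The map $(s,h)\mapsto\Delta_\rho\in\mathcal L(H^k(\slab),H^{k-2}(\slab))$ is smooth, and its first two derivatives are uniformly bounded.
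\item $\Phi$ is a $C^1$ diffeomorphism of $\overline\slab$ onto $\overline{D_h}$, and $\|u\circ\Phi\|_{H^j(\slab)}\eqsim\|u\|_{H^j(D_h)}$ for $0\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $m\ge1$ and $0\le j\le m$, we have
\be\label{product}
\|a(x_1)w\|_{H^j(\slab)}\lesssim\|a\|_{H^m(\R)}\|w\|_{H^j(\slab)} .
\ee
Indeed, the derivatives of $a$ of order less than $m$ are bounded. The only other term in the Leibniz formula is $a^{(m)}w$, which occurs when $j=m$, and there we use $\sup_{x_1}\|w(x_1,\ph)\|_{L^2}\lesssim\|w\|_{H^1(\slab)}$.

Thus $\p_1\rho$ and $\p_2\rho$, which are linear in $(s,h)$, act as multipliers on $H^j(\slab)$ for $j\le k-1$, with norms $\lesssim|s|+\|h\|_{H^k}$. Expanding $(1+\p_2\rho)^{-1}$ in a Neumann series gives $\nabla_\rho=M\nabla$, where the matrix multiplier $M$ is close to the identity on these spaces and is a power series in $(s,h)$ with uniform bounds. This proves (a).

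For small $r_0$, the map $\Phi$ is $C^1$ and increasing on vertical lines, with Jacobian close to $1$. This gives (b) for $j=0$. The other cases follow by induction from $(\nabla u)\circ\Phi=M\nabla(u\circ\Phi)$.
\end{proof}

\subsection{Boundary correction}
Let $U_\pm=U(\ph\mp2Le_2)$ and $V=U-U_+-U_-$, so that $\Psi_0=V(L\ph)$. On both components of $\p\slab$ we have $V=-b$, where $b(x_1)=U(x_1,3L)$. Our approximate solution and its residual are
\[
\varphi_0=V+b,\qquad R=\gamma(\varphi_0)-\Delta\varphi_0 .
\]
The function $\varphi_0$ vanishes on $\p\slab$, is even in both variables, and converges to $U$ in $C^1_{\rm loc}$ as $L\to\infty$.

\subsection{The perturbed problem}
We seek $\varphi$ in the form
\[
\varphi=\varphi_0+\eps v,\qquad v\in X:=H^k_\ev(\slab)\cap H^1_0(\slab),
\]
and write $p_\pm=\eps^{-1}\p_2\varphi(\ph,\pm L)$. Since $\varphi$ vanishes on $\p\slab$, the function $u=\varphi\circ\Phi^{-1}$ satisfies
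\be\label{speeds}
|\nabla u|^2=\eps^2\jb{h'}^2p_+^2\quad\text{on the surface},\qquad |\nabla u|^2=\eps^2p_-^2\quad\text{on the bed}.
\ee
Fix $Z\in C_c^\infty(\R^2)$, even in $x_1$ and odd in $x_2$, with $(Z,\p_2U)=1$. On the ball
\[
\mathcal B=\{(v,s,h)\in X\times\R\times H^k_\ev(\R):\|v\|_{H^k}+|s|+\|h\|_{H^k}<r_0\},
\]
define $F=(F_1,F_2)$ by
\be\label{def F}
\begin{aligned}
F_1(v,s,h)&=\eps^{-1}\big(\gamma(\varphi)-\Delta_\rho\varphi\big)+(v,Z)Z,\\
F_2(v,s,h)&=\frac12\int_\R\big(\jb{h'}^2p_+^2-p_-^2\big)\,\diff x_1 .
\end{aligned}
\ee
We check in Section~\ref{sec:est} that $\varphi_0\in X$ and that $F$ takes values in $Y:=H^{k-2}_\ev(\slab)\times\R$. The term $(v,Z)Z$ is there to remove the kernel direction $\p_2U$. It does no harm, because the equation $F_2=0$, which is \eqref{balance}, forces it to vanish.

\begin{lemma}\label{lem:balance}
If $(v,s,h)\in\mathcal B$ and $F(v,s,h)=0$, then $u=\varphi\circ\Phi^{-1}\in H^k(D_h)\cap H_0^1(D_h)$ solves \eqref{dirichlet}.
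\end{lemma}

\begin{proof}
As $\Phi$ is a translation near the support of $Z$, the equation $F_1=0$ says that
\[
\Delta u-\gamma(u)=\eps\,(v,Z)\,Z(\ph-se_2).
\]
The vector field $\p_2u\,\nabla u-\big(\frac12|\nabla u|^2+\int_0^u\gamma\big)e_2$ belongs to $W^{1,1}(D_h)$. Its divergence is $(\Delta u-\gamma(u))\p_2u$. Its normal component on $\p D_h$ is $\frac12|\nabla u|^2N_2$, because $u=0$ there. By \eqref{speeds} and the divergence theorem,
\[
0=\eps^2F_2=\frac12\int_{\p D_h}|\nabla u|^2N_2\,\diff S=\eps\,(v,Z)\,(Z,\p_2\varphi).
\]
The last factor tends to $(Z,\p_2U)=1$ as $L\to\infty$, at a rate independent of the point of $\mathcal B$. Hence $(v,Z)=0$.
\end{proof}

\section{Estimates of $U$ and the approximate solution}\label{sec:est}

We begin with the well-known decay of $U$. Let $K(x)=\jb x^{-1/2}e^{-|x|}$ and $r=|x|$.

\begin{proposition}\label{prop:decay}
We have $|\p^\beta U|\lesssim K$ for $|\beta|\le k+2$, and $|\p_rU|\gtrsim K$ for large $r$.
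\end{proposition}

\begin{proof}
Write $\Delta U=cU$, where $c=\int_0^1\gamma'(tU)\,\diff t=1+O(|U|)$. Outside a large disk we have $c\ge\frac14$, so $e^{-r/2}$ is a supersolution there. The maximum principle gives $|U|\lesssim e^{-r/2}$. Therefore $y=r^{1/2}U$ tends to zero and solves
\[
y''=(1+a(r))y,\qquad a=c-1-\tfrac14r^{-2}\in L^1(1,\infty).
\]
Any equation of this form with $a$ continuous and integrable has solutions $y_\pm$ such that $e^{\mp r}(y_\pm,y_\pm')\to(1,\pm1)$ as $r\to\infty$ \cite[Chapter XI, \S9]{Hartman}. So $y=\lambda y_-$, and $\lambda\ne0$ because $U\not\equiv0$. It follows that $U$ and $-\p_rU$ are both asymptotic to $\lambda r^{-1/2}e^{-r}$. The higher derivatives are bounded by differentiating $\p_r^2U=\gamma(U)-r^{-1}\p_rU$ up to $k$ times.
\end{proof}

The behavior of $\varphi_0$ near the walls is recorded by
\[
W=\eps^{-1}\chi(|x_2|-L+1)\,\varphi_0,\qquad q=2\eps^{-1}\p_2U(\ph,L).
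\]
Note that $\eps^{-1}\varphi=W+v$ for $|x_2|\ge L-\frac32$.

\begin{lemma}\label{lem:approx}
In $\slab$ we have $|\p^\beta\varphi_0|\lesssim K$ for $|\beta|\le k+2$. Moreover,
\begin{gather}
\|W\|_{H^{k+1}(\slab)}\lesssim1,\qquad \|\p_2W(\ph,L)-q\|_{H^k(\R)}\lesssim\sigma,\qquad \|q\|_{L^2(\R)}\gtrsim1,\label{wall}\\
\|b\|_{H^{k+1}(\slab)}+\|R\|_{H^{k-1}(\slab)}\lesssim\eps\sigma .\label{residual}
\end{gather}
\end{lemma}

\begin{proof}
Let $K_\pm=K(\ph\mp2Le_2)$. In $\slab$ we have $K(x_1,3L)\le K_\pm\le K$, which gives the first claim. Next put
\[
m_L(x_1)=L^{-\frac12}e^{-\sqrt{L^2+x_1^2}} .
\]
Since $\sqrt{L^2+t^2}\ge L+\frac13\min(t^2/L,|t|)$, we have $\|m_L\|_{L^2(\R)}\lesssim\eps$. On the support of $W$, where $L-2\le|x_2|\le L$, we have $K\lesssim m_L$. This bounds $W$. Similarly, the derivatives of $U$ on the line $x_2=3L$ are $O(m_{3L})$, and $\|m_{3L}\|_{L^2(\R)}\lesssim e^{-2L}\eps$. This bounds both $b$ and
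\[
\p_2W(\ph,L)-q=-\eps^{-1}\p_2U(\ph,3L).
\]
For $|x_1|\le L^{1/2}$, Proposition~\ref{prop:decay} gives $|\p_2U(x_1,L)|\gtrsim L^{-1/2}e^{-L}$, and so $\|q\|_{L^2}\gtrsim1$.

It remains to estimate $R$. With $\gamma_1(t)=\gamma(t)-t$,
\[
R=\big(\gamma_1(\varphi_0)-\gamma_1(U)\big)+\gamma_1(U_+)+\gamma_1(U_-)+(b-b'').
\]
Write $[f]=\sum_{|\beta|\le k-1}|\p^\beta f|$. Since $\gamma_1\in C^k$ and $\gamma_1'(0)=0$, the chain rule gives the pointwise bound
\[
[\gamma_1(f)-\gamma_1(\tilde f)]\lesssim([f]+[\tilde f])\,[f-\tilde f]\qquad\text{whenever }[f],[\tilde f]\lesssim1 .
\]
Applying it to the pairs $(\varphi_0,U)$ and $(U_\pm,0)$, we get $[R-b+b'']\lesssim K(K_++K_-)$. In $\slab$ we have $|x\mp2Le_2|\ge L$ and $|x|+|x\mp2Le_2|\ge2\sqrt{L^2+x_1^2}$. Hence $KK_\pm\le e^{-L}m_L$, whose norm in $L^2(\slab)$ is $\lesssim L^{1/2}e^{-L}\eps=\eps\sigma$.
\end{proof}

\subsection*{Estimating the nonlinearity}
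The division by $\eps$ in \eqref{def F} costs nothing, because $\Delta_\rho$ differs from $\Delta$ only where $\varphi$ has size $\eps$.

\begin{lemma}\label{lem:F}
The map $F\colon\mathcal B\to Y$ is $C^1$, its derivative is uniformly bounded and uniformly Lipschitz, and $\|F(0)\|_Y\lesssim\sigma$.
\end{lemma}

\begin{proof}
Since $\Delta_\rho=\Delta$ for $|x_2|<L-1$,
\[
F_1=\frac R\eps+\frac{\gamma(\varphi_0+\eps v)-\gamma(\varphi_0)}\eps-\Delta v+(v,Z)Z-(\Delta_\rho-\Delta)(W+v).
\]
The last term is handled by Lemma~\ref{lem:coords}(a) and \eqref{wall}. For the second, recall that $H^k(\slab)$ embeds in the space $C^{k-2}_{\rm b}$ of functions with $k-2$ bounded continuous derivatives, whose elements are multipliers on $H^{k-2}(\slab)$. As $\gamma'\in C^{k-1}$, the map $f\mapsto\gamma'(f)$ is Lipschitz on bounded subsets of $C_{\rm b}^{k-2}$. So the second term is differentiable, and its derivative, multiplication by $\gamma'(\varphi_0+\eps v)$, is uniformly bounded and Lipschitz in $v$. The remaining terms are affine.

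Next, $F_2$ is a fixed continuous polynomial in $h'\in L^\infty(\R)$ and $p_\pm=\p_2(W+v)(\ph,\pm L)\in L^2(\R)$, so \eqref{wall} and the trace inequality apply. Finally, $F(0)=(R/\eps,0)$ because $\varphi_0$ is even in $x_2$, and we use \eqref{residual}.
\end{proof}

\section{Non-degeneracy of the linearized problem}\label{sec:linear}

\subsection{The good unknown}
Let
\[
\zeta=\theta\,\p_2W=\eps^{-1}\theta\,\p_2\varphi_0,\qquad Aw=-\Delta w+\gamma'(\varphi_0)w+(w,Z)Z .
\]
By \eqref{wall},
\be\label{zeta}
\|\zeta\|_{H^k(\slab)}\lesssim1,\qquad\|\zeta\|_{L^2(\p\slab)}\gtrsim1 .
\ee
To leading order, the linearization of $F$ sees $v$ and $s$ only through the combination $v+s\zeta$. To make this precise, define $\mathcal A\colon X\times\R\to Y$ by
\[
\mathcal A(v,s)=\Big(Aw,\ \int_{\p\slab}\zeta\,\p_Nw\,\diff S\Big),\qquad w=v+s\zeta .
\]

\begin{lemma}\label{lem:good}
In operator norm, $\|D_{(v,s)}F(0)-\mathcal A\|\lesssim\sigma$.
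\end{lemma}

\begin{proof}
Directly from \eqref{def F}, $D_vF(0)v=\mathcal A(v,0)$. When $h=0$,
\be\label{flat}
\Delta_\rho=\p_1^2+\big((1-s\theta')^{-1}\p_2\big)^2 .
\ee
The derivative of $\Delta_\rho\varphi_0$ with respect to $s$ at $s=0$ is therefore
\[
2\theta'\p_2^2\varphi_0+\theta''\p_2\varphi_0=\Delta(\theta\p_2\varphi_0)-\theta\p_2\Delta\varphi_0 .
\]
Using $\Delta\varphi_0=\gamma(\varphi_0)-R$ and $(\zeta,Z)=0$, we obtain $\p_sF(0)=(A\zeta-\eps^{-1}\theta\p_2R,\,0)$. On $\p\slab$, where $\varphi_0=0$, we have $\eps\p_2\zeta=\Delta\varphi_0=-R$. Hence
\[
\p_sF(0)-\mathcal A(0,1)=\eps^{-1}\Big(-\theta\p_2R,\ \int_{\p\slab}\zeta RN_2\,\diff S\Big),
\]
which is $O(\sigma)$ in $Y$ by \eqref{residual}, \eqref{zeta}, and the trace inequality.
\end{proof}

\subsection{Uniform invertibility}
The second component of $\mathcal A$ is exactly the boundary term in Green's formula for $A$ with test function $\zeta$. This allows us to treat both components at once.

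\begin{proposition}\label{prop:inverse}
For large $L$, the operator $\mathcal A$ is invertible and $\|\mathcal A^{-1}\|\lesssim1$.
\end{proposition}

\begin{proof}
On the closed subspace $\mathcal H=H^1_{0,\ev}(\slab)\oplus\R\zeta$ of $H^1(\slab)$, consider the bounded symmetric form
\[
Q(w,\tilde w)=\int_\slab\big(\nabla w\cdot\nabla\tilde w+\gamma'(\varphi_0)w\tilde w\big)\,\diff x+(w,Z)(\tilde w,Z).
\]
Let $T$ be the self-adjoint operator on $\mathcal H$ that represents $Q$ in the $H^1$ inner product. We claim that $\|Tw\|_{H^1}\gtrsim\|w\|_{H^1}$ for large $L$.

If not, there are $L_n\to\infty$ and corresponding $w_n\in\mathcal H$ with $\|w_n\|_{H^1}=1$ and $\|Tw_n\|_{H^1}\to0$. Along a subsequence, $w_n$ converges weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$ to some $w\in H^1_\ev(\R^2)$. Every test function that is even in $x_1$ lies in $\mathcal H$ for large $n$, so
\[
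-\Delta w+\gamma'(U)w+(w,Z)Z=0\qquad\text{in }\R^2 .
\]
In particular $w\in H^2(\R^2)$, and pairing with $\p_2U$ gives $(w,Z)=0$. By \ref{B} and evenness, $w$ is then a multiple of $\p_2U$. Since $(w,Z)=0$, it is zero. Now $|\gamma'(\varphi_0)-1|\lesssim K$ by Lemma~\ref{lem:approx}, and $K$ vanishes at infinity. Therefore
\[
Q(w_n,w_n)=1+\int_\slab(\gamma'(\varphi_0)-1)w_n^2\,\diff x+(w_n,Z)^2\longrightarrow1,
\]
contradicting $\|Tw_n\|_{H^1}\to0$. This proves the claim. Being self-adjoint, $T$ is thus invertible, with $\|T^{-1}\|\lesssim1$.

Now let $(f,a)\in Y$. By Green's formula, a pair $(v,s)\in X\times\R$ solves $\mathcal A(v,s)=(f,a)$ if and only if $w=v+s\zeta$ satisfies
\be\label{weak}
Q(w,\tilde w)=(f,\tilde w)+a\tilde s\qquad\text{for all }\tilde w=\tilde v+\tilde s\zeta\in\mathcal H .
\ee
Taking traces and using \eqref{zeta}, we see that $\|\tilde v\|_{H^1}+|\tilde s|\eqsim\|\tilde w\|_{H^1}$ on $\mathcal H$. So \eqref{weak} has a unique solution $w=v+s\zeta\in\mathcal H$, and $\|v\|_{H^1}+|s|\lesssim\|f\|_{L^2}+|a|$. The function $v\in H^1_0(\slab)$ satisfies
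\[
\Delta v=\gamma'(\varphi_0)v+(v,Z)Z+sA\zeta-f,
\]
where $\|A\zeta\|_{H^{k-2}}\lesssim1$. Summing the interior and flat boundary regularity estimates for the Dirichlet Laplacian \cite[\S6.3]{Evans} over unit squares gives the uniform bound $\|v\|_{H^{j+2}(\slab)}\lesssim\|\Delta v\|_{H^j(\slab)}+\|v\|_{H^1(\slab)}$. Applying it for $j=0,\dots,k-2$, we conclude that $v\in X$ and $\|v\|_{H^k}\lesssim\|(f,a)\|_Y$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{A spike below a prescribed surface}

\begin{proposition}\label{prop:lid}
There is $r_2>0$ such that, for large $L$ and every $h\in H^k_\ev(\R)$ with $\|h\|_{H^k}\le r_2$, the map $F$ has a zero $(v(h),s(h),h)\in\mathcal B$. It is uniformly Lipschitz in $h$, and
\be\label{lid est}
\|v(h)\|_{H^k}\lesssim\sigma+\|h\|_{H^k},\qquad|s(h)|\lesssim\|h\|_{H^k}.
\ee
\end{proposition}

\begin{proof}
Write $z=(v,s)$ and $\Lambda(z,h)=z-\mathcal A^{-1}F(z,h)$. Lemmas~\ref{lem:F} and~\ref{lem:good} and Proposition~\ref{prop:inverse} show that, on $\mathcal B$,
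\[
\|D_z\Lambda\|\lesssim\sigma+\|z\|+\|h\|_{H^k},\qquad\|D_h\Lambda\|\lesssim1,\qquad\|\Lambda(0,h)\|\lesssim\sigma+\|h\|_{H^k}.
\]
Choose $r_1$ small, then $r_2$ much smaller, and then $L$ large. For $\|h\|_{H^k}\le r_2$, the map $\Lambda(\ph,h)$ sends the ball $\|z\|\le r_1$ to itself with Lipschitz constant at most $\frac12$. Its unique fixed point $z(h)$ in that ball is uniformly Lipschitz in $h$, and $\|z(0)\|\lesssim\sigma$.

It remains to show that $s(0)=0$. Let $v^*(x)=v(x_1,-x_2)$. Since $\varphi_0$ and $\theta$ are even in $x_2$ and $Z$ is odd, \eqref{def F} and \eqref{flat} give
\[
F_1(v^*,-s,0)=F_1(v,s,0)^*,\qquad F_2(v^*,-s,0)=-F_2(v,s,0).
\]
So $(v(0)^*,-s(0))$ is also a fixed point of $\Lambda(\ph,0)$ in the same ball, and uniqueness yields $s(0)=0$.
\end{proof}

\subsection{The Bernoulli condition}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{prop:lid} and Lemma~\ref{lem:balance}, each small $h$ determines a solution $u$ of \eqref{dirichlet} that is even in $x_1$. We choose $h$ so that \eqref{bernoulli} holds. Put
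\[
p(h)=\p_2(W+v(h))(\ph,L),\qquad B=g-\alpha^2L^2\p_1^2,\qquad \mu=L^3\eps^2=L^{\frac52}e^{-2L}.
\]
Multiplying \eqref{bernoulli} by $\jb{h'}^3$ and using \eqref{speeds}, we can write it as
\be\label{h eq}
Bh=-G(h),\qquad G(h):=g\big(\jb{h'}^3-1\big)h+\tfrac12\mu\jb{h'}^5p(h)^2 .
\ee

The map $h\mapsto p(h)\in H^{k-3/2}(\R)$ is uniformly bounded and Lipschitz. Multiplication is continuous from $H^{k-3/2}\times H^{k-3/2}$ to $H^{k-2}\cap L^1$, since $H^{1/2}(\R)\subset L^4(\R)$ and $H^{k-3/2}(\R)$ is an algebra for $k\ge3$. Also, $H^{k-1}(\R)$ is an algebra whose elements are multipliers on $H^{k-2}(\R)$. Thus, on a small ball $\|h\|_{H^k}\le r_3\le r_2$, the map $G$ takes values in $H^{k-2}_\ev(\R)$ and has Lipschitz constant $\lesssim r_3^2+\mu$. Moreover, $\|G(0)\|_{H^{k-2}}+\|G(0)\|_{L^1}\lesssim\mu$.

The symbol $(g+\alpha^2L^2\xi^2)^{-1}$ of $B^{-1}$ is $O(\jb\xi^{-2})$ everywhere and $O(L^{-2}\jb\xi^{-2})$ for $|\xi|\ge1$. On $|\xi|\le1$ its $L^2$ norm is $O(L^{-1/2})$. Since $\|\hat f\|_{L^\infty}\lesssim\|f\|_{L^1}$, we get
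\[
\|B^{-1}f\|_{H^k}\lesssim\|f\|_{H^{k-2}},\qquad\|B^{-1}f\|_{H^k}\lesssim L^{-\frac12}\big(\|f\|_{H^{k-2}}+\|f\|_{L^1}\big).
\]
For $r_3$ small and $L$ large, $-B^{-1}G$ therefore maps the ball to itself with Lipschitz constant at most $\frac12$. Its fixed point $h$ solves \eqref{h eq}, and $\|h\|_{H^k}\le2\|B^{-1}G(0)\|_{H^k}\lesssim L^{-1/2}\mu$. Together with \eqref{lid est}, this gives
\be\label{sizes}
|s|+\|h\|_{H^k}\lesssim L^2e^{-2L},\qquad\|v\|_{H^k}\lesssim\sigma .
\ee
Now $\Psi=u(L\ph)$ and $\eta=\delta h(L\ph)$ solve \eqref{problem}, are even in $x_1$, and lie in the stated spaces. In particular, the energy is finite.

We turn to the estimates, using that in $d$ dimensions the dilation $f\mapsto f(L\ph)$ multiplies the $H^j$ norm by at most $L^{j-d/2}$. In $\slab$,
\[
(u-V)\circ\Phi=\eps v+b-\rho\int_0^1(\p_2V)\circ(\id+t\rho e_2)\,\diff t .
\]
Here $\|\p_2V\|_{H^k(\R^2)}\le3\|U\|_{H^{k+1}(\R^2)}$, and $\id+t\rho e_2$ is the map $\Phi$ associated with $(ts,th)$. By Lemma~\ref{lem:coords}(b), \eqref{product}, \eqref{residual}, and \eqref{sizes},
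\[
\|u-V\|_{H^k(D_h)}\lesssim\eps\sigma+|s|+\|h\|_{H^k}\lesssim L^2e^{-2L}.
\]
Multiplying by $L^{k-1}$ gives \eqref{Psi est}.

Finally, \eqref{wall} and \eqref{sizes} show that $\|p(h)-q\|_{H^{k-3/2}}\lesssim\sigma$. Hence
\[
\|G(h)-\tfrac12\mu q^2\|_{H^{k-2}}\lesssim\|h\|_{H^k}^3+\mu\|h\|_{H^k}^2+\mu\sigma\lesssim\mu\sigma,\qquad\|G(h)\|_{H^{k-2}}\lesssim\mu .
\]
By \eqref{h eq} and the definitions of $\eta_0$ and $q$,
\[
(g-\alpha^2\p_1^2)\eta=-\delta\,G(h)(L\ph),\qquad(g-\alpha^2\p_1^2)\eta_0=-\tfrac12\delta\mu\,q^2(L\ph).
\]
It follows that
\[
\|\eta\|_{H^k}\lesssim L^{k-\frac72}\mu=L^{k-1}e^{-2L},\qquad
\|\eta-\eta_0\|_{H^k}\lesssim L^{k-\frac72}\mu\sigma=L^{k-\frac12}e^{-3L},
\]
which is \eqref{eta est}. The two formulas for $\eta_0$ agree because $g-\alpha^2\p_1^2$ has Green's function $(2\alpha\sqrt g)^{-1}e^{-\sqrt g|x_1|/\alpha}$.
\end{proof}

\end{document}
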